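\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\fM}{{\mathfrak M}}
\newcommand{\fN}{{\mathfrak N}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}

\begin{document}
\title[Density of Hilbert schemes via Beauville's involution]
{Density of Hilbert schemes of $K3$ surfaces via Beauville's involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Markman and Mehrotra showed that Hilbert schemes of points on projective $K3$
surfaces are dense in their marked moduli space. We give a short proof which
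needs neither Verbitsky's Torelli theorem nor any theorem on the monodromy
group. The same argument applies to generalized Kummer varieties.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A compact K\"ahler manifold $X$ is {\em irreducible holomorphic symplectic} if
it is simply connected and its holomorphic $2$-forms are the multiples of one
symplectic form. The group $H^2(X,\ZZ)$ then carries the Beauville--Bogomolov
pairing, of signature $(3,b_2(X)-3)$. A {\em marked pair} $(X,\eta)$ consists of
such a manifold and an isometry $\eta$ from $H^2(X,\ZZ)$ to a given lattice
$\Lambda$. The isomorphism classes of marked pairs form a non-Hausdorff complex
manifold $\fM_\Lambda$, whose charts are Kuranishi spaces \cite{B1,H1}.

Fix $n\geq 2$. For a $K3$ surface $S$, let $S^{[n]}$ be the Hilbert scheme
(Douady space) of $n$ points, and let $E\subset S^{[n]}$ be the prime divisor of
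non-reduced subschemes. Beauville \cite{B1} showed that $S^{[n]}$ is irreducible
holomorphic symplectic, with an orthogonal decomposition of Hodge structures
\begin{equation}\label{eq-H2}
H^2(S^{[n]},\ZZ)=H^2(S,\ZZ)\oplus\ZZ\delta_S,
\qquad 2\delta_S=[E],\qquad (\delta_S,\delta_S)=2-2n.
\end{equation}
Let $\Lambda$ be isometric to this lattice, and fix a connected component
$\fM^0_\Lambda$ of $\fM_\Lambda$ in which some marked $S^{[n]}$ occurs.

\begin{thm}[{Markman--Mehrotra \cite[Theorem 1.1]{MM}}]\label{thm-main}
Every non-empty open subset of $\fM^0_\Lambda$ contains a pair $(X,\eta)$ with
$X\cong S^{[n]}$ for a projective $K3$ surface $S$.
\end{thm}

The proof has two steps. In section \ref{sec-periods} we show that the periods
of Hilbert schemes fill a dense union of hyperplane sections of the period
domain. Starting from one hyperplane, Beauville's residual intersection
involution on $K3$ surfaces of degree $2n$ already produces enough others. In
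section \ref{sec-moduli} we show that every manifold over a very general point
of such a hyperplane is a Hilbert scheme. Hyperk\"ahler rotation shows that the
relevant locus is connected, and the Torelli theorem for $K3$ surfaces shows
that Hilbert schemes are open and closed in it. Section \ref{sec-kummer} treats
generalized Kummer varieties.

The plan of passing through manifolds of Picard rank one is that of \cite{MM}.
There it is carried out with Verbitsky's Torelli theorem \cite{V1}, Markman's
determination of the monodromy group \cite{M1,M2}, a classification of monodromy
orbits, embedding theorems for lattices, and the description of the K\"ahler
cone. None of these is used below. Density of periods also follows from the work
of Anan'in and Verbitsky \cite{AV}, or from homogeneous dynamics \cite{V2,MP}.
Those methods apply more widely, but they need the arithmeticity of the
monodromy group, and they too pass from periods to manifolds by Verbitsky's
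theorem. Our individual tools are well known. The action of Beauville's
involution on cohomology is studied in \cite{D} and \cite[\S4.1]{OG}, and its
role as a monodromy operator in \cite{M1}. Approximation by rational planes
comes from the density theorems for $K3$ surfaces \cite{Ast} and is used in
\cite{AV,MM}. Twistor lines also underlie \cite{V1}.

\section{Density of periods of Hilbert schemes}\label{sec-periods}

By the Local Torelli Theorem \cite{B1}, the period map
\[
P:\fM_\Lambda\to\Omega:=\{p\in\PP(\Lambda\otimes\CC):(p,p)=0,\ (p,\bar p)>0\},
\qquad (X,\eta)\mapsto\eta(H^{2,0}(X)),
\]
is a local isomorphism. Taking real and imaginary parts identifies $\Omega$ with
the space of oriented positive definite planes in $\Lambda\otimes\RR$. The
{\em Picard lattice} of $p$ is $p^\perp\cap\Lambda$. Among the periods
orthogonal to a primitive sublattice $N$, those with Picard lattice exactly $N$
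form the complement of countably many proper hyperplane sections. For
$\delta\in\Lambda$ put $\Omega_\delta:=\{p\in\Omega:(p,\delta)=0\}$.

We quote two results. The first combines the classical Torelli and surjectivity
theorems for $K3$ surfaces; see \cite{Ast} or \cite[Chapter 7]{H3}.

\begin{thm}\label{thm-K3}
The moduli space of marked $K3$ surfaces has two connected components. On each
of them the period map is a surjective local isomorphism, with a single point
over every period whose Picard lattice is zero.
\end{thm}

\begin{thm}[Huybrechts]\label{thm-bir}
Let $X$ and $Y$ be irreducible holomorphic symplectic manifolds.
\begin{enumerate}
\item\label{item-component}
A bimeromorphic map $f:X\dashrightarrow Y$ is an isomorphism in codimension one
and induces a Hodge isometry $f^*$ on $H^2$. For any marking $\eta$ of $X$, the
pairs $(X,\eta)$ and $(Y,\eta\circ f^*)$ lie in the same component of
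$\fM_\Lambda$ {\rm(\cite[Lemma 2.6]{H1}, \cite[Theorem 2.5, Corollary 2.7]{H2})}.
\item\label{item-iso}
Such an $f$ is an isomorphism if, for some K\"ahler class $\kappa$ on $Y$, the
class $f^*\kappa$ is positive on all rational curves in $X$
{\rm\cite[Proposition 2.1]{H2}}.
\item\label{item-limit}
If $(X,\eta)$ and $(Y,\eta')$ are limits of the same sequence in $\fM_\Lambda$,
then $X$ and $Y$ are bimeromorphic {\rm\cite[Theorem 4.3]{H1}}.
\end{enumerate}
\end{thm}

Consider the non-empty set
\[
\Delta:=\{\eta(\delta_S)\ :\ S\text{ is a $K3$ surface and }
(S^{[n]},\eta)\in\fM^0_\Lambda\}\subset\Lambda .
\]
For $\delta\in\Delta$, let $\fN_\delta$ be the moduli space of $K3$ surfaces
marked by the lattice $\delta^\perp$. Extending a marking of $S$ to $S^{[n]}$ by
$\delta_S\mapsto\delta$ defines a map
\[
j_\delta:\fN_\delta\to P^{-1}(\Omega_\delta)\subset\fM_\Lambda .
\]
It is holomorphic, since Douady spaces can be formed in families. It commutes
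with the period maps, so it is a local isomorphism. By the definition of
$\Delta$, it sends some component of $\fN_\delta$ into $\fM^0_\Lambda$. Theorem
\ref{thm-K3} therefore gives
\begin{equation}\label{eq-onto}
P\bigl(j_\delta(\fN_\delta)\cap\fM^0_\Lambda\bigr)=\Omega_\delta .
\end{equation}

\begin{prop}\label{prop-periods}
The union of the $\Omega_\delta$, $\delta\in\Delta$, is dense in $\Omega$.
\end{prop}

New elements of $\Delta$ will come from the following lemma.

\begin{lem}\label{lem-involution}
Let $S$ be a $K3$ surface with ${\rm Pic}(S)=\ZZ h$ and $(h,h)=2n$. Then
$S^{[n]}$ has a birational involution $\iota$ with
$\iota^*\delta_S\neq\pm\delta_S$.
\end{lem}

\begin{proof}
One of $\pm h$ embeds $S$ in $\PP^{n+1}$ as a surface of degree $2n$ \cite{SD}.
A general $Z\in S^{[n]}$ spans a $\PP^{n-1}$, which meets $S$ in $Z$ and $n$
further points. Beauville's involution $\iota$ sends $Z$ to these points
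\cite[\S6]{B2}.

Let $C\subset\PP^n$ be a smooth hyperplane section of $S$. A general tangent
hyperplane $\Pi\cong\PP^{n-1}$ of $C$ cuts out a divisor
$2q_0+q_1+\dots+q_{2n-2}$, with the $q_i$ distinct. This is the scheme
$S\cap\Pi$. It spans $\Pi$, because linear forms cutting out the same divisor on
$C$ are proportional. After renumbering $q_1,\dots,q_{2n-2}$, the subscheme
$Z=2q_0+q_1+\dots+q_{n-2}$ therefore spans $\Pi$. Subschemes near $Z$ span
subspaces near $\Pi$, and these meet $S$ transversally in one point near each of
$q_{n-1},\dots,q_{2n-2}$. So $\iota$ is holomorphic at the point $Z\in E$, and
$\iota(Z)\notin E$.

Hence the prime divisor $E'=\iota^*E$ differs from $E$. For a general fiber
$\ell\cong\PP^1$ of the Hilbert--Chow morphism on $E$, we get $E'\cdot\ell\geq0$,
whereas $E\cdot\ell=-2$. Thus $[E']\neq[E]$. Also $[E']\neq-[E]$, as both
divisors are effective.
\end{proof}

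\begin{proof}[Proof of Proposition \ref{prop-periods}]
Fix $\delta\in\Delta$. We claim that for every primitive $h\in\delta^\perp$ with
$(h,h)=2n$ there are integers $a,b$ such that
\begin{equation}\label{eq-new}
ah+b\delta\in\Delta,\qquad a\neq0,\qquad |b|\leq 2|a| .
\end{equation}
By \eqref{eq-onto}, there is a pair $(S^{[n]},\eta)\in\fM^0_\Lambda$ with
$\eta(\delta_S)=\delta$ and Picard lattice $\ZZ h\oplus\ZZ\delta$. Let $\iota$ be
given by Lemma \ref{lem-involution}. By Theorem
\ref{thm-bir}(\ref{item-component}), the class $\eta(\iota^*\delta_S)$ lies in
$\Delta$ and has the form $ah+b\delta$. Its square is $2-2n$, so
$b^2=1+\frac{n}{n-1}a^2$. As it is not $\pm\delta$, we have $a\neq0$, and then
$b^2\leq3a^2$. This proves the claim.

Rational planes are dense in $\Omega$, so it is enough to approximate a rational
positive plane $W$. The $K3$ lattice $\delta^\perp$ has three hyperbolic planes
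as a direct summand. Write this summand as $\ZZ^3\oplus\ZZ^3$, where the square
of $[x;y]$ is $2x\cdot y$. Orthogonality to $W$ amounts to two rational linear
conditions, so there is a non-zero $x\in\ZZ^3$ with $e:=[x;0]$ orthogonal to $W$.
Choose a primitive $y\in\ZZ^3$ with $x\cdot y=0$, and then $z\in\ZZ^3$ with
$z\cdot y=n$. The classes
\[
h_k:=[kx+z;\,y],\qquad k\geq1,
\]
are primitive of square $2n$. Let $\delta_k=a_kh_k+b_k\delta\in\Delta$ be as in
\eqref{eq-new}. Then $v_k:=\delta_k/(ka_k)$ tends to $e$.

Pick $u\in\Lambda$ with $(u,e)\neq0$. For large $k$, the linear map
\[
W\to\Lambda\otimes\RR,\qquad w\mapsto w-\frac{(w,v_k)}{(u,v_k)}\,u,
\]
is defined and has image orthogonal to $\delta_k$. Since $e\perp W$, these maps
converge to the inclusion. Their images are thus eventually oriented positive
planes, which belong to $\Omega_{\delta_k}$ and converge to $W$.
\end{proof}

\section{Density in the moduli space}\label{sec-moduli}

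Theorem \ref{thm-main} will follow from Proposition \ref{prop-periods} and the
next statement.

\begin{prop}\label{prop-hilbert}
Let $\delta\in\Delta$. If the period of $(X,\eta)\in\fM^0_\Lambda$ has Picard
lattice $\ZZ\delta$, then $X\cong S^{[n]}$ for some $K3$ surface $S$.
\end{prop}

We first prove two lemmas. Recall that $(\kappa,[D])>0$ for a K\"ahler class
$\kappa$ and a non-zero effective divisor $D$. Indeed, this number is a positive
multiple of $\int_D\kappa(\sigma\bar\sigma)^{n-1}$, where $\sigma$ is the
symplectic form. The first lemma is a variant of a step in \cite[\S3]{MM}.

\begin{lem}\label{lem-model}
Let $S$ be a $K3$ surface with ${\rm Pic}(S)=0$, and let $X$ be irreducible
holomorphic symplectic. Every bimeromorphic map $f:X\dashrightarrow S^{[n]}$ is
an isomorphism.
\end{lem}

\begin{proof}
The effective class $f^*[E]$ spans $H^{1,1}(X,\QQ)$. For a curve $C\subset X$,
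the functional $\int_C$ on $H^2(X,\RR)$ is therefore $t\,(f^*[E],\,\cdot\,)$ for
some $t\in\QQ$. Evaluating on a K\"ahler class of $X$ gives $t>0$. If $\kappa$ is
K\"ahler on $S^{[n]}$, then $\int_Cf^*\kappa=t([E],\kappa)>0$, and Theorem
\ref{thm-bir}(\ref{item-iso}) applies.
\end{proof}

Next we recall twistor lines \cite[\S1]{H1}, using markings to identify
cohomology with $\Lambda\otimes\RR$. Let $(X,\eta)\in\fM^0_\Lambda$, let $\kappa$
be a K\"ahler class, and let $F$ be the positive $3$-space spanned by $\kappa$
and the period plane. The Ricci-flat metric in the class $\kappa$ is K\"ahler for
a $2$-sphere of complex structures $X_t$, and all $(X_t,\eta)$ lie in
$\fM^0_\Lambda$. Their K\"ahler classes $\kappa_t$ run once over a sphere about
the origin of $F$, and the period plane of $X_t$ is $\kappa_t^\perp\cap F$. The
class $-\kappa$ corresponds to the conjugate manifold $\overline X$.

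For $\delta\in\Delta$, let $\fM_\delta$ be the set of pairs in
$\fM^0_\Lambda\cap P^{-1}(\Omega_\delta)$ that have a K\"ahler class $\kappa$
with $(\kappa,\delta)>0$. Being a K\"ahler class is an open condition in
families, so $\fM_\delta$ is open in the smooth hypersurface
$P^{-1}(\Omega_\delta)$.

\begin{lem}\label{lem-connected}
The manifold $\fM_\delta$ is connected.
\end{lem}

\begin{proof}
The triples $(X,\eta,\kappa)$, with $(X,\eta)\in\fM^0_\Lambda$ and $\kappa$
K\"ahler, form an open subset of the bundle of real $(1,1)$-classes over
$\fM^0_\Lambda$. Its fibers are convex and non-empty, so it is a connected
manifold. The condition $\delta\perp F$ defines a closed submanifold of real
codimension three, whose complement $\K$ is again connected.

For a triple in $\K$, let $\delta_F\neq0$ be the orthogonal projection of
$\delta$ to $F$. There is a unique $t$ for which $\kappa_t$ is a positive
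multiple of $\delta_F$. Then $\delta$ is orthogonal to the period plane of $X_t$
and $(\kappa_t,\delta)>0$. We obtain a map
\[
r:\K\to\fM_\delta,\qquad (X,\eta,\kappa)\mapsto(X_t,\eta).
\]
It is surjective: if $(X,\eta)\in\fM_\delta$ and $(\kappa,\delta)>0$, then
$\delta_F$ is a positive multiple of $\kappa$, so $r(X,\eta,\kappa)=(X,\eta)$.

It remains to see that $r$ is continuous. In a differentiably trivialized
Kuranishi family, the Ricci-flat metric depends smoothly on the complex structure
and on $\kappa$, by its uniqueness and the implicit function theorem for the
Monge--Amp\`ere equation. Hence so does the complex structure $X_t$. By
Kuranishi's theorem, a smooth family of marked complex structures defines a
continuous map to $\fM_\Lambda$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-hilbert}]
The conjugate of $S^{[n]}$ is the Hilbert scheme of $\overline S$. Replacing
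$(X,\eta)$ by $(\overline X,\eta)$ if necessary, we may thus assume that
$(X,\eta)\in\fM_\delta$.

Let $G\subset\fM_\delta$ be the set of pairs with Picard lattice $\ZZ\delta$. It
is the complement of countably many hypersurfaces, so it meets each coordinate
ball in a dense connected set. By Lemma \ref{lem-connected}, $G$ is connected.
The subset $G':=G\cap j_\delta(\fN_\delta)$ is open in $G$. It is non-empty by
\eqref{eq-onto}, because $\delta_S$ pairs positively with K\"ahler classes. We
show that $G'$ is closed in $G$, which gives $G'=G$ and completes the proof.

Let $(Y,\psi)\in G$ be a limit of points $j_\delta(s_k)\in G'$. Passing to a
subsequence, assume that all $s_k$ lie in one component of $\fN_\delta$. By
Theorem \ref{thm-K3}, this component contains a point $s$ with period
$P(Y,\psi)$. For large $k$, the periods of the $s_k$ lift to a sequence
converging to $s$. These periods have zero Picard lattice in $\delta^\perp$, so
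by the same theorem the lifts are the $s_k$ themselves. Hence $j_\delta(s_k)$
converges both to $(Y,\psi)$ and to $j_\delta(s)$.

Let $S$ be the surface underlying $s$. Theorem \ref{thm-bir}(\ref{item-limit})
and Lemma \ref{lem-model} allow us to identify $Y$ with $S^{[n]}$. Then
$\psi(\delta_S)$ generates $\ZZ\delta$. It equals $\delta$, since $\delta_S$ pairs
positively with every K\"ahler class and $(Y,\psi)\in\fM_\delta$. So
$(Y,\psi)\in G'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $U\subset\fM^0_\Lambda$ be open and non-empty. By Proposition
\ref{prop-periods}, the open set $P(U)$ meets $\Omega_\delta$ for some
$\delta\in\Delta$, so it contains a period with Picard lattice $\ZZ\delta$. By
Proposition \ref{prop-hilbert}, $U$ contains a pair $(S^{[n]},\eta)$. The Hilbert
schemes of all sufficiently small deformations of $S$, with the induced markings,
also lie in $U$. Some of these deformations are projective, for instance those
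whose period plane is rational.
\end{proof}

\begin{rem}
A reader willing to quote Verbitsky's theorem \cite{V1} can omit Lemma
\ref{lem-connected} and the open-and-closed argument. By that theorem, two
manifolds in $\fM^0_\Lambda$ with the same period are bimeromorphic. Proposition
\ref{prop-hilbert} is then immediate from \eqref{eq-onto} and Lemma
\ref{lem-model}.
\end{rem}

\section{Density for generalized Kummer varieties}\label{sec-kummer}

For a two-dimensional complex torus $A$ and $n\geq2$, the generalized Kummer
variety $K^{[n]}(A)$ is the fiber over $0$ of the summation map
$A^{[n+1]}\to A$. It is irreducible holomorphic symplectic, and \eqref{eq-H2}
becomes
\[
H^2(K^{[n]}(A),\ZZ)=H^2(A,\ZZ)\oplus\ZZ\delta_A,\qquad
(\delta_A,\delta_A)=-2n-2,
\]
where $2\delta_A$ is effective and $H^2(A,\ZZ)$ is a sum of three hyperbolic
planes \cite{B1,Y}. Now let $\Lambda$ be isometric to this lattice, and let
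$\fM^0_\Lambda$ be a component in which some marked $K^{[n]}(A)$ occurs.

\begin{thm}[{\cite[Theorem 4.1]{MM}}]\label{thm-kummer}
Every non-empty open subset of $\fM^0_\Lambda$ contains a pair $(X,\eta)$ with
$X\cong K^{[n]}(A)$ for an abelian surface $A$.
\end{thm}

Beauville's involution is replaced by one of Yoshioka's Fourier--Mukai
isomorphisms. These also lie behind the monodromy theorem quoted in
\cite[\S4]{MM}.

\begin{lem}\label{lem-FM}
Let $A$ be an abelian surface with ${\rm NS}(A)=\ZZ h$ and $(h,h)=2n+4$, and let
$\hat A$ be its dual. There is an isomorphism
$f:K^{[n]}(A)\to K^{[n]}(\hat A)$ with $f^*\delta_{\hat A}\neq\pm\delta_A$.
\end{lem}

\begin{proof}
Take $h$ ample. The moduli space $M(v)$ of stable sheaves with Mukai vector
$v=(1,h,1)$ consists of the sheaves $I_Z\otimes L$, with $c_1(L)=h$ and $Z$ of
length $n+1$. The fibers of its Albanese map are translates of $K^{[n]}(A)$.
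Mukai's homomorphism $v^\perp\to H^2(M(v),\ZZ)$, followed by restriction to a
fiber, is an isometry $\theta_v:v^\perp\to H^2(K^{[n]}(A),\ZZ)$. It sends
$\exp(h)\cdot(1,0,n+1)=(1,h,2n+3)$ to $\pm\delta_A$
\cite[Theorem 0.2, Lemma 1.1 and \S4.3]{Y}. The same holds for
$\hat v=(1,\hat h,1)$, where $\hat h$ is the ample generator of
${\rm NS}(\hat A)$.

By \cite[Proposition 3.2]{Y}, the Fourier--Mukai transform followed by
dualization induces an isomorphism $M(v)\to M(\hat v)$. Let $f$ be its
restriction to Albanese fibers. By \cite[Proposition 2.5 and Lemma 3.1]{Y}, the
map $\theta_{\hat v}^{-1}f_*\theta_v$ acts on algebraic classes, up to sign, by
$(r,dh,s)\mapsto(s,d\hat h,r)$. Hence
$f_*\delta_A=\pm\theta_{\hat v}(2n+3,\hat h,1)$, whereas
$\delta_{\hat A}=\pm\theta_{\hat v}(1,\hat h,2n+3)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-kummer}]
Define $\Delta$ as before, using the classes $\delta_A$, and let
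$\delta\in\Delta$. We first replace Theorem \ref{thm-K3} by Shioda's description
of marked tori \cite{Sh}. Orient $T=\RR^4/\ZZ^4$ and choose an isometry
$\phi:H^2(T,\ZZ)\to\delta^\perp$. For $p\in\Omega_\delta$, the line
$\phi^{-1}(p)$ is spanned by a constant $2$-form $\sigma$ with
$\sigma\wedge\sigma=0$ and $\sigma\wedge\bar\sigma>0$. Such a form is
decomposable, and is holomorphic for a unique translation-invariant complex
structure. This gives a family of marked tori over the connected manifold
$\Omega_\delta$, whose period map is the identity. Every marked torus occurs for
some $\phi$. Four choices of $\phi$ suffice, because the image of $SL_4(\ZZ)$ in
$O(H^2(T,\ZZ))$ has index four \cite{Sh}. Let $\fN_\delta$ be the disjoint union
of the bases of these four families. It satisfies Theorem \ref{thm-K3} with four
components instead of two, and only the finiteness of this number was used.

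Define $j_\delta$ using $K^{[n]}(A)$, so that \eqref{eq-onto} holds. In the proof
of Proposition \ref{prop-periods}, take $(h,h)=2n+4$ and $z\cdot y=n+2$, and
replace $\iota^*\delta_S$ by the class $f^*\delta_{\hat A}$ of Lemma
\ref{lem-FM}. Now $b^2=1+\frac{n+2}{n+1}a^2$, which again yields \eqref{eq-new}.
Section \ref{sec-moduli} applies unchanged, with $K^{[n]}(A)$ and ${\rm NS}(A)$
in place of $S^{[n]}$ and ${\rm Pic}(S)$.
\end{proof}

\begin{thebibliography}{MM}

\bibitem[AV]{AV} S. Anan'in and M. Verbitsky, {\em Any component of moduli of
polarized hyperk\"ahler manifolds is dense in its deformation space},
J. Math. Pures Appl. 101 (2014), 188--197.

\bibitem[Ast]{Ast} A. Beauville, J.-P. Bourguignon and M. Demazure (eds.),
{\em G\'eom\'etrie des surfaces $K3$: modules et p\'eriodes},
Ast\'erisque 126 (1985).

\bibitem[B1]{B1} A. Beauville, {\em Vari\'et\'es k\"ahleriennes dont la
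premi\`ere classe de Chern est nulle}, J. Differential Geom. 18 (1983), 755--782.

\bibitem[B2]{B2} A. Beauville, {\em Some remarks on K\"ahler manifolds with
$c_1=0$}, in Classification of algebraic and analytic manifolds, Progr. Math. 39,
Birkh\"auser, 1983, 1--26.

\bibitem[D]{D} O. Debarre, {\em Un contre-exemple au th\'eor\`eme de Torelli pour
les vari\'et\'es symplectiques irr\'eductibles}, C. R. Acad. Sci. Paris 299
(1984), 681--684.

\bibitem[H1]{H1} D. Huybrechts, {\em Compact hyperk\"ahler manifolds: basic
results}, Invent. Math. 135 (1999), 63--113; erratum, 152 (2003), 209--212.

\bibitem[H2]{H2} D. Huybrechts, {\em The K\"ahler cone of a compact hyperk\"ahler
manifold}, Math. Ann. 326 (2003), 499--513. Numbering as in arXiv:math/9909109.

\bibitem[H3]{H3} D. Huybrechts, {\em Lectures on $K3$ surfaces}, Cambridge
University Press, 2016.

\bibitem[M1]{M1} E. Markman, {\em On the monodromy of moduli spaces of sheaves on
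$K3$ surfaces}, J. Algebraic Geom. 17 (2008), 29--99; see also
arXiv:math/0305043, \S5.1.

\bibitem[M2]{M2} E. Markman, {\em Integral constraints on the monodromy group of
the hyperk\"ahler resolution of a symmetric product of a $K3$ surface},
Internat. J. Math. 21 (2010), 169--223.

\bibitem[MM]{MM} E. Markman and S. Mehrotra, {\em Hilbert schemes of $K3$
surfaces are dense in moduli}, Math. Nachr. 290 (2017), 876--884;
arXiv:1201.0031.

\bibitem[MP]{MP} G. Mongardi and G. Pacienza, {\em Density of Noether--Lefschetz
loci of polarized irreducible holomorphic symplectic varieties and applications},
arXiv:1804.09440.

\bibitem[OG]{OG} K. O'Grady, {\em Involutions and linear systems on holomorphic
symplectic manifolds}, Geom. Funct. Anal. 15 (2005), 1223--1274.

\bibitem[SD]{SD} B. Saint-Donat, {\em Projective models of $K3$ surfaces},
Amer. J. Math. 96 (1974), 602--639.

\bibitem[Sh]{Sh} T. Shioda, {\em The period map of abelian surfaces},
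J. Fac. Sci. Univ. Tokyo Sect. IA Math. 25 (1978), 47--59.

\bibitem[V1]{V1} M. Verbitsky, {\em Mapping class group and a global Torelli
theorem for hyperk\"ahler manifolds}, Duke Math. J. 162 (2013), 2929--2986;
erratum, 169 (2020). For marked moduli spaces see also D. Huybrechts,
S\'eminaire Bourbaki, Exp. 1040, arXiv:1106.5573.

\bibitem[V2]{V2} M. Verbitsky, {\em Ergodic complex structures on hyperk\"ahler
manifolds}, Acta Math. 215 (2015), 161--182; erratum, arXiv:1708.05802.

\bibitem[Y]{Y} K. Yoshioka, {\em Moduli spaces of stable sheaves on abelian
surfaces}, Math. Ann. 321 (2001), 817--884. Numbering as in arXiv:math/0009001.

\end{thebibliography}
\end{document}
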